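\documentclass[abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cb}{\overline{\mathbb{C}}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Bic}{\mathbb{B}\mathrm{icat}_\infty^{\mathrm{oplax}}}
\newcommand{\CSeg}{\mathrm{CSeg}}
\newcommand{\CSegl}{\mathrm{CSeg}^{\mathcal{I}\mathrm{oplax}}}
\newcommand{\sCat}{\mathrm{sCat}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\id}{\mathrm{id}}
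\newcommand{\op}{\mathrm{op}}
\newcommand{\thin}{\mathrm{th}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Opl}{Opl}
\DeclareMathOperator{\Ic}{Ic}
\DeclareMathOperator{\Gr}{Gr}

\title{A short comparison of lax functors of $(\infty,2)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Abell\'an: the oplax normalised functors of scaled simplicial sets defined by Gagna--Harpaz--Lanari, and those of complete Segal objects defined by Gaitsgory--Rozenblyum, form equivalent $(\infty,2)$-categories. As in the original proof, both sides are embedded into simplicial $(\infty,1)$-categories. The hard step is the full faithfulness of the first embedding, which we obtain from two explicit simplicial homotopies in place of a filtration by anodyne maps. The other steps use no lax Kan extensions and no fibrations of $(\infty,2)$-categories.
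\end{abstract}

\tableofcontents

\section{Introduction}

Many constructions between 2-categories preserve composition only up to a non-invertible 2-morphism. In the strict theory one records these 2-morphisms and imposes a few axioms. For $(\infty,2)$-categories the axioms become an infinite system of coherences, which each model packages in its own way. An equivalence of models does not by itself show that these packagings agree, since it only concerns functors that do preserve composition.

The question matters because Gaitsgory and Rozenblyum \cite{GR} define the Gray tensor product through lax functors in one model, while its basic properties were established in others. Gagna, Harpaz and Lanari \cite{GHLgray} reduced the comparison of Gray products to a comparison of two notions of oplax functor, and Abell\'an \cite{Ab} carried out that comparison. His work supplies the link to \cite{GR} in the list of comparisons compiled by Loubaton and Ruit \cite{LR}, and we know of no other proof of his theorem. More recently, Glo{\ss}ner \cite{Gl} characterised the lax functors of the fibrational model by a model-independent universal property.

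This paper gives a new proof of Abell\'an's theorem, in three steps.
\begin{enumerate}
\item We embed the theory based on scaled simplicial sets into simplicial $(\infty,1)$-categories, using two explicit homotopies.
\item We embed the theory based on complete Segal objects into the same place, using cartesian fibrations over $\Delta$.
\item We show that the two embeddings have the same essential image.
\end{enumerate}

\subsection{Oplax normalised functors of \texorpdfstring{$(\infty,2)$-}-categories}

An oplax functor $F$ comes with coherent 2-morphisms $F(g\circ f)\Rightarrow F(g)\circ F(f)$. It is \emph{normalised} if it preserves identities and these 2-morphisms are invertible whenever $f$ or $g$ is an equivalence.

For fibrant scaled simplicial sets, such a functor is a simplicial map preserving those thin triangles whose first or last edge is an equivalence. These maps are the 1-morphisms of an $(\infty,2)$-category $\Bic$. Its 2-morphisms are the oplax natural transformations whose components at objects are equivalences. They are called opglobular in \cite{Ab}; following \cite{La}, we call them \emph{icons}.

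For complete Segal objects, regarded as cartesian fibrations over $\Delta$, such a functor is a functor over $\Delta$ preserving the cartesian edges over surjections and interval inclusions. With natural transformations over $\Delta$ as 2-morphisms, these form an $(\infty,2)$-category $\CSegl$.

The following is \cite[Theorem 1]{Ab}, and we prove it as Theorem~\ref{thm:main}.

\begin{introthm}\label{intro:main}
There is an equivalence of $(\infty,2)$-categories $\mathbf{G}\colon\Bic\xrightarrow{\ \simeq\ }\CSegl$. On non-lax functors it agrees with Lurie's equivalence between the two models.
\end{introthm}

\subsection{The two nerves}

On either side, the oplax normalised functors out of the ordinals $[n]$ and the icons between them form a simplicial $(\infty,1)$-category. This gives functors of $(\infty,2)$-categories
\[
\Bic\xrightarrow{\ E\ }\sCat\xleftarrow{\ N\ }\CSegl,\qquad \sCat=\Fun(\Delta^\op,\Cat).
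\]
Theorem~\ref{intro:main} follows from the next statement, which combines Theorem~\ref{thm:E}, Theorem~\ref{thm:N} and Proposition~\ref{prop:agree}.

\begin{introthm}
The functors $E$ and $N$ are fully faithful and have the same essential image.
\end{introthm}

This plan is Abell\'an's: $E$ is his enhanced globular functor and $N$ is his functor $K_*$. Its classical ancestors are the nerves of bicategories studied in \cite{Du,BFB,LP}.

The main simplification concerns $E$. An $m$-simplex of the diagonal of $E(\C)$ is a certain map $f\colon\Delta^m\times\Delta^m\to\C$, and one has to compare this diagonal with $\C$. In \cite[\S3]{Ab} this is done by nested filtrations and a long analysis of horns. We use instead the zigzag
\[
f(p,q)\ \longrightarrow\ f(p,\max(p,q))\ \longleftarrow\ f(p,p).
\]
It never moves the first coordinate, and for this reason it respects all the required thinness conditions. A short invariance principle (Lemma~\ref{lem:inv}) then replaces the case analyses of \cite[\S6]{Ab}. The diagonal, and a formula involving maxima, already occur in \cite[\S3]{Ab}, where they serve to set up the filtration. Our argument is close in spirit to Waldhausen's swallowing lemma \cite[Lemma 1.6.5]{Wa}.

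For $N$ we keep the reflection argument of \cite[\S4.3]{Ab}, but define $N$ directly, so that no theory of lax Kan extensions is needed. To compare the images we use the fact that orientals classify oplax normalised functors out of $[n]$. Versions of this fact appear in \cite[\S4.3]{Lu}, \cite[\S5]{Ab} and \cite{Bl}; we include a short proof.

No result of \cite{Ab} is used. Besides standard $(\infty,1)$-category theory, we quote two substantial theorems: Lurie's comparison of models for non-lax functors, and the theorem of Gagna--Harpaz--Lanari that their Gray product is a left Quillen bifunctor. We do not revisit the other results of \cite{Ab}.

\subsection{Organization of the paper}

Section 2 sets up both models and shows that Lurie's equivalence is compatible with icons. Section 3 treats $E$ and Section 4 treats $N$. Section 5 assembles the proof of Theorem~\ref{intro:main}.

\section{Preliminaries}

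We model $(\infty,1)$-categories by quasi-categories and identify ordinary categories with their nerves. We write $J$ for the walking isomorphism, $\Sp^n\subseteq\Delta^n$ for the spine, and $\sigma_{ij}$ for the edge of a simplex $\sigma$ from vertex $i$ to vertex $j$.

\subsection{Scaled simplicial sets}

A \emph{scaled simplicial set} is a simplicial set with a set of \emph{thin} triangles containing the degenerate ones. We write $K_\flat$ and $K_\sharp$ for the minimal and maximal scalings of $K$.

The rigidification $\mathfrak{C}$ takes scaled simplicial sets to categories enriched in marked simplicial sets. It preserves colimits and sends $\Delta^n_\flat$ to the oriental $\OO^n$. This is the 2-category with objects $0,\dots,n$ in which $\OO^n(i,j)$ is the poset of subsets of $[i,j]$ containing $i$ and $j$, with composition given by union. Making a triangle $\sigma$ thin marks the edge $\sigma_{02}\to\sigma_{12}\circ\sigma_{01}$.

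We use the model structure of \cite[Theorem 4.2.7]{Lu}, whose cofibrations are the monomorphisms and whose weak equivalences are detected by $\mathfrak{C}$. Its fibrant objects are the \emph{$\infty$-bicategories} \cite[Theorem 5.1]{GHLeq}. We denote its underlying $(\infty,1)$-category by $\T$.

The functor $K\mapsto K_\sharp$ is left Quillen for the Joyal model structure. Its right adjoint sends an $\infty$-bicategory $\A$ to the quasi-category $\A^\thin$ of simplices all of whose triangles are thin. We write $\A^\simeq$ for the core of $\A^\thin$ and call its edges \emph{equivalences}. To treat edges and triangles together, we also call an edge of $\A$ \emph{thin} if it is an equivalence. The fibrant marked-scaled simplicial sets of \cite{Ab} are the $\infty$-bicategories with their equivalences marked.

\subsubsection{The Gray tensor product and icons}

\begin{definition}
The \emph{Gray product} $X\otimes Y$ of scaled simplicial sets has underlying simplicial set $X\times Y$. A triangle $(\sigma,\tau)$ is thin if $\sigma$ and $\tau$ are thin and, for some edge $e$, either $\sigma=s_1e$ or $\tau=s_0e$.
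\end{definition}

\begin{theorem}[{\cite[Theorem 2.14]{GHLgray}}]\label{thm:GHL}
The Gray product is a left Quillen bifunctor.
\end{theorem}

\begin{remark}\label{rem:J}
The maps $J_\sharp\otimes Y\to J_\sharp\times Y$ and $Y\otimes J_\sharp\to Y\times J_\sharp$ are trivial cofibrations, because the inclusion of $Y$ into each of these four objects is a weak equivalence. Both maps are identities on underlying simplicial sets. Hence a scaled map from the source of either one to an $\infty$-bicategory is already a scaled map on its target.
\end{remark}

\begin{definition}
For a scaled simplicial set $X$ and an $\infty$-bicategory $\A$, define a simplicial set $\Gr(X,\A)$ by $\Hom(K,\Gr(X,\A))=\Hom(X\otimes K_\sharp,\A)$. Let $\Ic(X,\A)\subseteq\Gr(X,\A)$ consist of the simplices $X\otimes\Delta^k_\sharp\to\A$ that send $\{x\}\times\Delta^k$ into $\A^\simeq$ for every vertex $x$.
\end{definition}

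\begin{lemma}\label{lem:quillen}
The functor $\Ic(-,\A)$ takes colimits to limits, monomorphisms to categorical fibrations, and trivial cofibrations to trivial fibrations. It induces a limit-preserving functor $\T^\op\to\Cat$ whose core is $\Map_\T(-,\A)$.
\end{lemma}

\begin{proof}
We suppress $\A$ from the notation. By Theorem~\ref{thm:GHL}, the first sentence holds for $\Gr$. The statement about colimits passes to $\Ic$, which is cut out by a condition at each vertex.

The inclusion $\Ic(Y)\subseteq\Gr(Y)$ is a pullback of a product of copies of $\A^\simeq\subseteq\A^\thin$, so it is a categorical fibration. If $X\to Y$ is a monomorphism, then $\Ic(Y)\to\Gr(X)$ is therefore a categorical fibration. It factors through the subobject $\Ic(X)$, so $\Ic(Y)\to\Ic(X)$ is one too.

If $X\to Y$ is a trivial cofibration, it suffices to show that $\Ic(Y)$ is the preimage of $\Ic(X)$ in $\Gr(Y)$. Let $\alpha$ be an edge of $\Gr(Y)$ whose components $\alpha_x$ are equivalences for all vertices $x$ of $X$. Extend $\alpha$ to a fibrant replacement $Y'$ of $Y$. Weak equivalences are essentially surjective, so any vertex $y$ is joined to some such $x$ by a map $J_\sharp\to Y'$. Both evaluations $\Gr(J_\sharp)\to\A^\thin$ are trivial fibrations. Hence $\alpha_y$ is an equivalence.

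Scaled simplicial sets form a locally presentable category, so $\Ic$ has a left adjoint and is right Quillen. The vertices of $\Ic(X)$ are the maps $X\to\A$, so the left adjoint sends $\Delta^0$ to $\A$. The second sentence follows from the derived adjunction.
\end{proof}

\begin{lemma}\label{lem:tetra}
Let $F\colon X\otimes\Delta^k_\sharp\to\A$ be a scaled map and $\sigma$ a thin triangle of $X$. If $F$ sends $\sigma_{12}\times\Delta^k$ into $\A^\thin$, then $F(\sigma,\tau)$ is thin for every triangle $\tau$.
\end{lemma}

\begin{proof}
Consider the 3-simplex $(s_1\sigma,s_0\tau)$. Its faces $012$ and $013$ are thin in the Gray product, its face $123$ lies in $\sigma_{12}\times\Delta^k$, and its face $023$ is $(\sigma,\tau)$. In an $\infty$-bicategory, thinness of the first three of these faces implies thinness of the fourth \cite[Remark 3.1.4]{Lu}.
\end{proof}

\subsubsection{Oplax normalised functors}

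For an $\infty$-bicategory $\C$, let $M_\C$ be the set of thin triangles $\sigma$ such that $\sigma_{01}$ or $\sigma_{12}$ is an equivalence. Put $\Cb=(\C,M_\C)$. The following spells out \cite[Definition 6.3]{Ab}.

\begin{definition}\label{def:bic}
The objects of $\Bic$ are the $\infty$-bicategories. A $k$-simplex of $\Bic(\C,\A)$ is a simplicial map $F\colon\C\times\Delta^k\to\A$ such that:
\begin{enumerate}[label=(\alph*)]
\item $F(e,u)$ is an equivalence whenever $e$ is an equivalence;
\item $F(\sigma,\tau)$ is thin whenever $\sigma\in M_\C$ and either $\sigma_{12}$ is an equivalence or $\tau_{01}$ is degenerate.
\end{enumerate}
The composite of $F$ and $F'$ is $F'\circ(F,\mathrm{pr}_2)$. It again satisfies (a) and (b), since the triangles $F(\sigma,\tau)$ in (b) belong to $M_\A$. An edge $F$ is \emph{marked} if $F(\sigma,\tau)$ is thin for all $\sigma\in M_\C$ and all $\tau$.
\end{definition}

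The marked edges turn out to be exactly the equivalences (Lemma~\ref{lem:marking}). We do not use the marking before then.

\begin{lemma}\label{lem:dict}
We have $\Bic(\C,\A)=\Ic(\Cb,\A)$. In particular, this is a quasi-category.
\end{lemma}

\begin{proof}
Conditions (a) and (b) contain those defining $\Ic(\Cb,\A)$. Conversely, let $F$ be a $k$-simplex of $\Ic(\Cb,\A)$. An equivalence $e$ of $\C$ extends to a map $J\to\C^\simeq$, which is a scaled map $J_\sharp\to\Cb$. By Remark~\ref{rem:J}, $F$ sends $J\times\Delta^k$ into $\A^\thin$. Each edge of $J\times\Delta^k$ is the composite of an invertible edge and an edge of some $\{x\}\times\Delta^k$, so the image lies in $\A^\simeq$. This proves (a), and (b) follows from Lemma~\ref{lem:tetra}.
\end{proof}

\subsection{Complete Segal objects in \texorpdfstring{$(\infty,1)$-}-categories}

We write $\Nat(P,Q)$ for the mapping $(\infty,1)$-categories of $\sCat$. Let $\Delta^n\times[k]\in\sCat$ be the object $[m]\mapsto\Delta([m],[n])\times[k]$, so that
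\[
\Nat(\Delta^n\times[k],Q)\simeq\Fun([k],Q_n).
\]
Since $\Delta$ is dense in $\Cat$ \cite{JT}, these objects define a dense functor $\Delta\times\Delta\to\sCat$. A limit-preserving functor on $\sCat^\op$ is therefore the right Kan extension of its restriction to them.

An object $P$ is a \emph{complete Segal object} if it satisfies the Segal condition, $P_0$ is a space, and the Segal space $P^\simeq$ is complete. These objects span a reflective subcategory $\CSeg$ of $\sCat$, with reflection $L$.

We write $\int P\to\Delta$ for the cartesian fibration classified by $P$. For a cartesian fibration $\X\to\Delta$ we write $\X_n$ for its fibres and $\X_\bullet$ for its straightening.

\begin{definition}
A map in $\Delta$ is \emph{idle} if its image is an interval. Equivalently, it is a composite of surjections and interval inclusions. For cartesian fibrations $\X,\Y$ over $\Delta$, let
\[
\Opl(\X,\Y)\subseteq\Fun_{/\Delta}(\X,\Y)
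\]
be the full subcategory of functors that preserve cartesian edges over idle maps. We call these functors \emph{oplax}. The $(\infty,2)$-category $\CSegl$ has as objects the fibrations classified by complete Segal objects, and has mapping categories $\Opl(\X,\Y)$.
\end{definition}

\subsection{A comparison of models}

A category $\mathbb{D}$ enriched in marked simplicial sets has a nerve $\mathbb{D}_\bullet\in\sCat$, given by
\[
\mathbb{D}_m=\coprod_{x_0,\dots,x_m}\mathbb{D}(x_0,x_1)\times\dots\times\mathbb{D}(x_{m-1},x_m).
\]
Here a marked simplicial set stands for the $(\infty,1)$-category it presents.

\begin{theorem}[{\cite[Theorem 0.0.3]{Lu}}]\label{thm:lurie}
The functor $X\mapsto L(\mathfrak{C}[X]_\bullet)$ induces an equivalence of $(\infty,1)$-categories $\Psi\colon\T\to\CSeg$.
\end{theorem}

Put $\Lambda=\Psi^{-1}L\colon\sCat\to\T$. It is left adjoint to $\Psi\colon\T\to\sCat$, and $\Lambda(\mathfrak{C}[X]_\bullet)\simeq X$ naturally in $X$.

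For simplicial sets $X$ and $K$, let $B(X,K)$ be obtained from $X_\sharp\otimes K_\sharp$ by collapsing each $\{x\}\times K$ to a point. Put $B^{n,k}=B(\Delta^n,\Delta^k)$.

\begin{lemma}\label{lem:cells}
There is an equivalence $\Lambda(\Delta^n\times[k])\simeq B^{n,k}$, natural in $[n]$ and $[k]$.
\end{lemma}

\begin{proof}
Let $[n;k]$ be the 2-category with objects $0,\dots,n$, with mapping posets $[k]^{i'-i}$ from $i$ to $i'\geq i$, and with composition given by concatenation. It is functorial in $[k]$. It is also functorial in $[n]$: a monotone map $\alpha$ repeats the entry belonging to the step $(r-1,r)$ exactly $\alpha(r)-\alpha(r-1)$ times. We construct natural maps
\[
\mathfrak{C}[B^{n,k}]_\bullet\longrightarrow[n;k]_\bullet\longleftarrow\Delta^n\times[k]
\]
and show that $\Lambda$ inverts both.

To a simplex $(i_p,j_p)_{p\in[m]}$ of $\Delta^n\times\Delta^k$ assign the 2-functor $\OO^m\to[n;k]$ that sends $p$ to $i_p$, and the generating morphism $\{p<q\}$ to the constant tuple with value $j_p$. A triangle gives the 2-morphism
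\[
(j_0,\dots,j_0)\leq(j_0,\dots,j_0,j_1,\dots,j_1),
\]
with $i_2-i_1$ entries $j_1$. This is an identity if the triangle is thin. We obtain a map $\mathfrak{C}[B^{n,k}]\to[n;k]$.

The pushout defining $B$ is a homotopy pushout. By Theorem~\ref{thm:GHL}, the inclusions
\[
B(\Sp^n,\Sp^k)\subseteq B(\Sp^n,\Delta^k)\subseteq B^{n,k}
\]
are thus weak equivalences. The first object is a union of squares with two opposite sides collapsed. Its rigidification is freely generated by one copy, for each step $(r-1,r)$, of the marked simplicial set
\[
Z=\bigl(z_0\xleftarrow{\ \sim\ }y_1\longrightarrow z_1\xleftarrow{\ \sim\ }y_2\longrightarrow\cdots\longrightarrow z_k\bigr),
\]
where the $y_j$ are the diagonals of the squares. On mapping objects, our map restricts to powers of the map $Z\to[k]$ given by $z_j\mapsto j$ and $y_j\mapsto j-1$. This is a weak equivalence, since collapsing the marked edges of $Z$ gives $\Sp^k$. So the first map of the display is a levelwise equivalence.

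The second map sends $(u,j)$ to the string of constant tuples with value $j$ along $u$. After applying $\Lambda$, its source and target are iterated pushouts, along the spine of $[n]$, of their values for $n\leq1$. For the source this is the Segal condition, and for the target it follows from $B^{n,k}\simeq B(\Sp^n,\Delta^k)$. For $n=0$ the map is $\Delta^0\times[k]\to\Delta^0$, which $L$ inverts because complete Segal objects are spaces in degree $0$. For $n=1$ it is a pushout of two copies of this map.
\end{proof}

\begin{proposition}\label{prop:icons}
There is an equivalence $\Ic(\Lambda P,\A)\simeq\Nat(P,\Psi\A)$, natural in $P\in\sCat$ and in the $\infty$-bicategory $\A$.
\end{proposition}

\begin{proof}
Define $G\in\sCat$ by $G_n=\Ic(\Delta^n_\sharp,\A)$. We claim that $\Ic(B^{n,k},\A)$ is the strict pullback of
\[
\Fun(\Delta^k,G_n)\longrightarrow\Fun(\Delta^k,\A^\simeq)^{n+1}\longleftarrow(\A^\simeq)^{n+1}.
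\]
An $l$-simplex of either object is a map $F\colon\Delta^n\times\Delta^k\times\Delta^l\to\A$ whose restriction to each $\{i\}\times\Delta^k\times\Delta^l$ factors through a map $\Delta^l\to\A^\simeq$, subject to a thinness condition. For the pullback, $F(\sigma,\tau,\upsilon)$ must be thin when
\begin{enumerate}[label=(\roman*)]
\item $\sigma_{12}$ is degenerate, or
\item $\tau_{01}$ and $\upsilon_{01}$ are degenerate.
\end{enumerate}
For $\Ic(B^{n,k},\A)$, the map $F$ must preserve the thin triangles of $(\Delta^n_\sharp\otimes\Delta^k_\sharp)\otimes\Delta^l_\sharp$. These are all of type (i) or (ii), and they include all of type (ii). In case (i), the triangle $(\sigma,\tau)$ is thin in $\Delta^n_\sharp\otimes\Delta^k_\sharp$ and its last edge lies in some $\{i\}\times\Delta^k$, so Lemma~\ref{lem:tetra} applies. This proves the claim.

The left map in the diagram is a categorical fibration and the right map is an equivalence. Together with Lemma~\ref{lem:cells}, this gives natural equivalences
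\[
\Ic(\Lambda(\Delta^n\times[k]),\A)\simeq\Ic(B^{n,k},\A)\simeq\Fun([k],G_n)\simeq\Nat(\Delta^n\times[k],G).
\]
Both $\Ic(\Lambda-,\A)$ and $\Nat(-,G)$ take colimits to limits, so they agree by density. Taking cores and using Lemma~\ref{lem:quillen}, we get
\[
\Map(P,G)\simeq\Map_\T(\Lambda P,\A)\simeq\Map(P,\Psi\A).
\]
Hence $G\simeq\Psi\A$ by the Yoneda lemma.
\end{proof}

\section{The main combinatorial argument}

In this section we define $E$ and prove that it is fully faithful.

\subsection{Grids}

\begin{definition}
For an $\infty$-bicategory $\A$, put $E(\A)_n=\Ic(\Delta^n_\flat,\A)$. We call the simplices of $E(\A)_n$ \emph{grids}.
\end{definition}

Call an edge of $\Delta^n\times\Delta^k$ \emph{vertical} if it lies in a column $\{i\}\times\Delta^k$. Unwinding the definition, a grid is a map $f\colon\Delta^n\times\Delta^k\to\A$ that sends vertical edges, and triangles whose last edge is vertical, to thin simplices. This condition refers only to the first coordinate, which has the following consequence.

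\begin{remark}\label{rem:first}
Let $Q$ be a poset and $w\colon[m]\times Q\to[n]\times[k]$ a monotone map whose first component depends only on the first variable. If $f$ is a grid, then $fw$ defines a functor $Q\to E(\A)_m$.
\end{remark}

Since $\overline{\Delta^n_\sharp}=\Delta^n_\flat$, we have $E(\A)_n=\Bic(\Delta^n_\sharp,\A)$. Composition therefore makes $E$ a functor enriched in quasi-categories. By Lemma~\ref{lem:quillen}, $E(\A)$ is Reedy fibrant for the Joyal model structure. Every object is Reedy cofibrant, so $\Nat(E\C,E\A)$ is computed by the quasi-category $\NN$ whose $l$-simplices are the strict maps
\[
\Phi\colon E(\C)_\bullet\times\Delta^l\longrightarrow E(\A)_\bullet .
\]
An edge of $\NN$ is an equivalence if its component at each object of each $E(\C)_n$ is one.

\begin{lemma}\label{lem:replete}
Let $m\in\{1,2\}$.
\begin{enumerate}
\item An object of $E(\A)_m$ that is equivalent to a thin simplex is thin.
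\item A map $\Delta^m\times\Delta^1\to\A^\thin$ sending vertical edges to equivalences is an equivalence in $E(\A)_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The thin simplices are the objects in the images of the categorical fibrations $\Ic(J_\sharp,\A)\to E(\A)_1$ and $\Ic(\Delta^2_\sharp,\A)\to E(\A)_2$. This gives (1). A map as in (2) is an edge of the Kan complex $\Fun(\Delta^m,\A^\thin)^\simeq\subseteq E(\A)_m$.
\end{proof}

Fix $\infty$-bicategories $\C$ and $\A$. Let $D$ be the diagonal of the bisimplicial set $E(\C)$. Thus $D_m$ is the set of grids $\Delta^m\times\Delta^m\to\C$, which is also the set of objects of $\Fun(\Delta^m,E(\C)_m)$. We call two elements of $D_m$ \emph{equivalent} if they are equivalent in this quasi-category.

For $m\in\{1,2\}$ let $c\colon[m]\to[m]$ be the map $c(p)=\min(p,m-1)$. We call $g\in D_m$ \emph{stationary} if $g=g\circ(c\times\id)$.

\begin{lemma}\label{lem:inv}
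Let $\delta$ denote the diagonal map of a simplex.
\begin{enumerate}
\item The formula $\phi(g,\kappa)=\Phi(g,\kappa)\circ\delta$ identifies $\NN$ with a simplicial subset of $\A^D$. A map $\phi\colon D\times\Delta^l\to\A$ lies in $\NN$ if and only if $\phi(g,\kappa)$ is thin for all stationary $g$ and all $\kappa$.
\item Let $\phi\in\NN_l$, $m\in\{1,2\}$ and $\kappa\colon[m]\to[l]$. If $g,g'\in D_m$ are equivalent, then $\phi(g,\kappa)$ is thin if and only if $\phi(g',\kappa)$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The diagonal functor is left adjoint to $A\mapsto\Hom(\Delta^\bullet\times\Delta^\bullet,A)$. So maps $\phi\colon D\times\Delta^l\to\A$ correspond to bisimplicial maps $\Phi$ from $E(\C)\times\Delta^l$ to $\Hom(\Delta^\bullet\times\Delta^\bullet,\A)$. Here $\Phi(f,\kappa)$ sends a simplex $(a,b)$ of $\Delta^n\times\Delta^k$ to
\[
\phi\bigl(f\circ(a\times b),\kappa b\bigr).
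\]
The map $\Phi$ takes values in grids exactly when this is thin for all $(a,b)$ of dimension $1$ or $2$ with $a=ac$. The grids $f\circ(a\times b)$ that arise in this way are the stationary ones.

(2) The assignment $g\mapsto\phi(g,\kappa)$ is the effect on objects of the functor
\[
\Fun(\Delta^m,E(\C)_m)\xrightarrow{\ \Phi(-,\kappa)\ }\Fun(\Delta^m,E(\A)_m)\xrightarrow{\ \delta^*\ }E(\A)_m .
\]
The functor $\delta^*$ restricts a map $\Delta^m\times\Delta^m\times\Delta^j\to\A$ along $\delta\times\id$. The result is a grid because $\delta\times\id$ preserves the first coordinate. Now apply Lemma~\ref{lem:replete}(1).
\end{proof}

\subsection{Two homotopies}

\begin{theorem}\label{thm:E}
The functor $E\colon\Bic\to\sCat$ is fully faithful.
\end{theorem}

\begin{proof}
Define simplicial maps $\pi\colon D\to\C$ and $\xi\colon\C\to D$ by $\pi(f)=f\delta$ and $\xi(\sigma)=\sigma\circ\mathrm{pr}_1$, so that $\pi\xi=\id$. Under Lemma~\ref{lem:inv}(1), the action of $E$ on mapping categories is
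\[
\pi^*\colon\Bic(\C,\A)\longrightarrow\NN .
\]
We show that $\xi^*$ is an inverse equivalence.

\medskip\noindent\emph{Step 1: $\xi^*$ sends $\NN$ into $\Bic(\C,\A)$.}
Let $\phi\in\NN_l$ and put $F=\phi\circ(\xi\times\id)$. Let $\sigma$ be a thin $m$-simplex of $\C$, with $m\in\{1,2\}$, such that $\sigma_{i,i+1}$ is an equivalence. Let $c_i\colon[m]\to[m]$ send $i+1$ to $i$ and fix the other elements. By Lemma~\ref{lem:replete}(2), the inequality $c_i\leq\id$ gives an equivalence $\sigma c_i\simeq\sigma$ in $E(\C)_m$. The constant diagrams $\xi(\sigma c_i)$ and $\xi(\sigma)$ are then equivalent. By Lemma~\ref{lem:inv}(2), $F(\sigma,\tau)$ is thin if $F(\sigma c_i,\tau)$ is.

If $i=m-1$, then $\xi(\sigma c_i)$ is stationary, so $F(\sigma,\tau)$ is thin for every $\tau$. This proves condition (a) of Definition~\ref{def:bic}, and condition (b) when $\sigma_{12}$ is an equivalence. In the remaining case of (b), $\sigma_{01}$ is an equivalence and $\tau_{01}$ is degenerate. Then $(\sigma c_0,\tau)$ is a degenerate triangle, so its image is thin.

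Since $\xi^*\pi^*=\id$, it remains to show that $\pi^*\xi^*$ is equivalent to the identity of $\NN$.

\medskip\noindent\emph{Step 2: the homotopies.}
For a monotone map $t\colon[m]\to[1]$, define $\vartheta^1_t,\vartheta^2_t\colon[m]\times[m]\to[m]$ by
\[
\vartheta^1_t(p,q)=\begin{cases}q&\text{if }t(q)=0,\\ \max(p,q)&\text{if }t(q)=1,\end{cases}
\qquad
\vartheta^2_t(p,q)=\begin{cases}p&\text{if }t(q)=0,\\ \max(p,q)&\text{if }t(q)=1.\end{cases}
\]
These maps are monotone. They satisfy $\vartheta^\nu_t\circ(\alpha\times\alpha)=\alpha\circ\vartheta^\nu_{t\alpha}$ for every monotone $\alpha$, because $\alpha$ preserves maxima. By Remark~\ref{rem:first} we obtain simplicial maps
\[
h^\nu\colon D\times\Delta^1\to D,\qquad h^\nu(f,t)=f\circ(\mathrm{pr}_1,\vartheta^\nu_t).
\]
The homotopy $h^1$ starts at $\id_D$, the homotopy $h^2$ starts at $\xi\pi$, and they end at the same map. Both are constant on $\xi(\C)$.

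\medskip\noindent\emph{Step 3: the induced homotopies of $\A^D$ preserve $\NN$.}
The homotopy induced by $h^\nu$ sends an $l$-simplex $(\phi,t)$ of $\A^D\times\Delta^1$ to the map
\[
(f,\kappa)\longmapsto\phi\bigl(h^\nu(f,t\kappa),\kappa\bigr).
\]
By Lemma~\ref{lem:inv}, it suffices to show that if $f\in D_m$ is stationary, then each $g=h^\nu(f,t)$ is equivalent to a stationary grid. Write $\vartheta=\vartheta^\nu_t$ and define $w\colon[m]\times[m]\times[1]\to[m]\times[m]$ by
\[
w(p,q,0)=\bigl(c(p),\vartheta(c(p),q)\bigr),\qquad w(p,q,1)=\bigl(c(p),\vartheta(p,q)\bigr).
\]
By Remark~\ref{rem:first}, $fw$ is a morphism in $\Fun(\Delta^m,E(\C)_m)$. Its source is stationary, and its target is $g$ because $f$ is stationary.

Fix $q$. The image of $w(-,q,-)$ lies in column $m-1$, apart from a single point of column $0$ when $m=2$. Every triangle in this image is therefore degenerate or has a vertical last edge. So $fw(-,q,-)$ takes values in $\C^\thin$, and it is an equivalence by Lemma~\ref{lem:replete}(2). Thus $fw$ is a pointwise equivalence, as required.

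\medskip\noindent\emph{Step 4: conclusion.}
We now have natural transformations from $\id_\NN$ and from $\pi^*\xi^*$ to a common functor $\NN\to\NN$. Their components at a vertex $\phi$ are the edges $\phi\circ h^\nu$ of $\NN$. The component of such an edge at an object $\sigma\in E(\C)_n$ is the grid
\[
\Delta^n\times\Delta^1\xrightarrow{\ \xi\sigma\times\id\ }D\times\Delta^1\xrightarrow{\ \phi\circ h^\nu\ }\A .
\]
This is a degenerate edge of $E(\A)_n$, since $h^\nu$ is constant on $\xi(\C)$. Hence both natural transformations are equivalences.
\end{proof}

\begin{remark}
We have $\pi h^\nu(f,t)=\pi(f)$, since $\vartheta^\nu_t(p,p)=p$. So the homotopies preserve any marking and scaling of $D$ pulled back along $\pi$. This is why Step 2 can replace the filtration in \cite[Theorem 3.12]{Ab}, which compares $\C$ with $D$ decorated in this way.
\end{remark}

\section{The nerve of a Segal object}

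In this section we define $N$, prove that it is fully faithful, and express it in terms of orientals.

\subsection{Preliminaries on cartesian fibrations}

Write $\Delta_{/n}=\int\Delta^n$. An object $x\in P_n$ determines a cartesian functor $\hat x\colon\Delta_{/n}\to\int P$, given by $u\mapsto u^*x$. We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item The functors $\Delta_{/n}\times P_n\to\int P$, $(u,x)\mapsto u^*x$, exhibit $\int P$ as their coend \cite[Corollary 7.6]{GHN}.
\item For a cartesian fibration $\X$, evaluation $\Fun_{/\Delta}(\Delta_{/n},\X)\to\X_n$ at $\id_{[n]}$ has the fully faithful right adjoint $x\mapsto\hat x$. This is relative right Kan extension from the terminal object \cite[Propositions 4.3.2.15 and 4.3.2.17]{HTT}.
\item A cartesian functor between cartesian fibrations that has a left adjoint on each fibre has a left adjoint relative to the base \cite[Proposition 7.3.2.6]{HA}.
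\item For a functor $\mathcal{K}\to\Delta$, the comma categories $\mathcal{K}_{[m]/}$ form the free cartesian fibration on $\mathcal{K}$. That is, restriction gives an equivalence $\Nat(\mathcal{K}_{[\bullet]/},\Y_\bullet)\simeq\Fun_{/\Delta}(\mathcal{K},\Y)$ for each cartesian fibration $\Y$ \cite[Theorem 4.5 and Proposition 4.11]{GHN}.
\end{enumerate}

\subsection{Full faithfulness}

\begin{definition}
For a cartesian fibration $\Y\to\Delta$, put $N(\Y)_n=\Opl(\Delta_{/n},\Y)$. Composition of oplax functors makes $N$ a functor of $(\infty,2)$-categories.
\end{definition}

\begin{lemma}\label{lem:adj}
The assignment $F\mapsto(x\mapsto F\hat x)$ is an equivalence $\Opl(\int P,\Y)\simeq\Nat(P,N\Y)$.
\end{lemma}

\begin{proof}
By (F1), this assignment is an equivalence from $\Fun_{/\Delta}(\int P,\Y)$ to $\Nat(P,\Fun_{/\Delta}(\Delta_{/\bullet},\Y))$. Each $\hat x$ is cartesian, and each cartesian edge of $\int P$ is in the image of some $\hat x$. So $F$ is oplax if and only if every $F\hat x$ is.
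\end{proof}

\begin{theorem}\label{thm:N}
The functor $N\colon\CSegl\to\sCat$ is fully faithful.
\end{theorem}

\begin{proof}
Let $\X,\Y\in\CSegl$ and put $\mathcal{E}=\int N\X$. Let $\epsilon\colon\mathcal{E}\to\X$ be the oplax functor corresponding to $\id_{N\X}$ under Lemma~\ref{lem:adj}. On the fibre over $[n]$ it is evaluation at $\id_{[n]}$. The lemma identifies the action of $N$ on mapping categories with
\[
\epsilon^*\colon\Opl(\X,\Y)\longrightarrow\Opl(\mathcal{E},\Y).
\]

Let $\iota\colon\X\to\mathcal{E}$ be the cartesian functor $x\mapsto\hat x$. Then $\epsilon\iota\simeq\id$, again by Lemma~\ref{lem:adj}. By (F2), $\iota_n$ is a fully faithful right adjoint of $\epsilon_n$. By (F3), $\iota$ has a relative left adjoint $\ell$, with unit $\eta\colon\id\to\iota\ell$ over $\Delta$. The transformation $\epsilon\eta$ is invertible on each fibre, so $\epsilon\simeq\ell$. Thus $\iota^*$ will be inverse to $\epsilon^*$ once we know that $F\eta$ is invertible for every oplax $F\colon\mathcal{E}\to\Y$.

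We first note that $\epsilon_1$ is an equivalence. Every map $[m]\to[1]$ is idle. Hence an oplax functor on $\Delta_{/1}$ sends all maps to the terminal object to cartesian edges, and so it is cartesian.

Now let $w$ be a component of $\eta$ in the fibre over $[n]$. If $n=0$, then $F(w)$ is invertible because $\Y_0$ is a space. Otherwise, let $\rho\colon[1]\to[n]$ be an interval inclusion. Since $\epsilon$ is oplax, $\epsilon(\rho^*w)\simeq\rho^*\epsilon(w)$ is invertible, and therefore so is $\rho^*w$. Since $F$ is oplax, $\rho^*F(w)\simeq F(\rho^*w)$ is invertible. By the Segal condition on $\Y$, so is $F(w)$.
\end{proof}

\subsection{Orientals}

\begin{proposition}\label{prop:orientals}
There is an equivalence $N(\Y)_n\simeq\Nat(\OO^n_\bullet,\Y_\bullet)$, natural in $[n]$ and in $\Y_\bullet$.
\end{proposition}

\begin{proof}
Let $Q_m$ be the category of diagrams $[m]\xrightarrow{a}[k]\xrightarrow{v}[n]$ in $\Delta$. Its morphisms are the maps $\beta\colon[k]\to[k']$ under $[m]$ and over $[n]$. Let $W_m$ be the class of morphisms for which $\beta$ is idle. By (F4),
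\[
\Fun_{/\Delta}(\Delta_{/n},\Y)\simeq\Nat(Q_\bullet,\Y_\bullet),
\]
where $F$ corresponds to $(a,v)\mapsto a^*F(v)$. A morphism $\beta\colon(a,v)\to(\beta a,v')$ is sent to the image under $a^*$ of the comparison map $F(v)\to\beta^*F(v')$. So $F$ is oplax if and only if the corresponding transformation inverts every $W_m$. It therefore suffices to exhibit $\OO^n_m$ as the localisation $Q_m[W_m^{-1}]$, naturally in $[m]$ and $[n]$.

Taking unions identifies $\OO^n_m$ with the poset of pairs $(u,S)$, where $u\colon[m]\to[n]$ is monotone and $\operatorname{im}u\subseteq S\subseteq[u(0),u(m)]$. The order is inclusion of $S$, for fixed $u$. A map $\gamma\colon[l]\to[m]$ acts by
\[
(u,S)\longmapsto\bigl(u\gamma,\ S\cap[u\gamma(0),u\gamma(l)]\bigr),
\]
and maps out of $[n]$ act by direct image. Put $I_a=[a(0),a(m)]$ and define
\[
\lambda\colon Q_m\to\OO^n_m,\qquad\lambda(a,v)=\bigl(va,\ v(I_a)\bigr).
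\]
This is natural in $[m]$ and $[n]$. It sends $W_m$ to identities, since $\beta(I_a)=I_{\beta a}$ when $\beta$ is idle.

The functor $\lambda$ has the section $\mu(u,S)=([m]\to S\subseteq[n])$. The maps $[k]\supseteq I_a\twoheadrightarrow v(I_a)$ give a natural zigzag
\[
(a,v)\longleftarrow\bigl([m]\to I_a\to[n]\bigr)\longrightarrow\mu\lambda(a,v).
\]
Its components are an interval inclusion and a surjection, so they lie in $W_m$. Hence $\lambda$ induces an equivalence $Q_m[W_m^{-1}]\simeq\OO^n_m$.
\end{proof}

\section{The comparison theorem}

It remains to compare the two nerves and to account for the marking in Definition~\ref{def:bic}. We identify $\Psi\A$ with its cartesian fibration.

\begin{proposition}\label{prop:agree}
There is an equivalence $E(\A)\simeq N(\Psi\A)$ in $\sCat$, natural with respect to scaled maps between $\infty$-bicategories. In particular, $E$ and $N$ have the same essential image.
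\end{proposition}

\begin{proof}
Since $\mathfrak{C}[\Delta^n_\flat]=\OO^n$, we have $\Delta^n_\flat\simeq\Lambda(\OO^n_\bullet)$ naturally in $[n]$. Propositions~\ref{prop:icons} and~\ref{prop:orientals} give natural equivalences
\[
E(\A)_n=\Ic(\Delta^n_\flat,\A)\simeq\Nat(\OO^n_\bullet,\Psi\A)\simeq N(\Psi\A)_n .
\]
By Theorem~\ref{thm:lurie}, every complete Segal object is equivalent to some $\Psi\A$.
\end{proof}

\begin{lemma}\label{lem:marking}
An edge $F$ of $\Bic(\C,\A)$ is marked if and only if it is an equivalence.
\end{lemma}

\begin{proof}
An equivalence extends to a scaled map $\Cb\otimes J_\sharp\to\A$, so it is marked by Remark~\ref{rem:J}.

Conversely, let $F$ be marked. By Theorem~\ref{thm:E}, it suffices to show that the components of $E(F)$ are invertible. At an edge of $\C$ this holds by Lemma~\ref{lem:replete}(2). So we only need the restrictions $E(\A)_n\to E(\A)_1$, along all maps $[1]\to[n]$, to be jointly conservative. By Proposition~\ref{prop:agree} we may check this for $N(\Y)$ with $\Y\in\CSegl$. A morphism of $N(\Y)_n$ is invertible if its components at all $u\colon[m]\to[n]$ are. For $m=0$ this is automatic, and the Segal condition reduces the case $m\geq1$ to $m=1$.
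\end{proof}

\begin{theorem}\label{thm:main}
There is an equivalence of $(\infty,2)$-categories $\mathbf{G}\colon\Bic\to\CSegl$. Moreover, $\mathbf{G}(\A)\simeq\Psi\A$, naturally with respect to scaled maps between $\infty$-bicategories.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:dict} and~\ref{lem:marking}, the mapping objects of $\Bic$ are quasi-categories with their equivalences marked. Forgetting the marking therefore does not change the $(\infty,2)$-category they present. The functors $E$ and $N$ are fully faithful by Theorems~\ref{thm:E} and~\ref{thm:N}, and they have the same essential image by Proposition~\ref{prop:agree}. Hence $\mathbf{G}=N^{-1}\circ E$ is an equivalence. The last assertion follows from Proposition~\ref{prop:agree} and the full faithfulness of $N$.
\end{proof}

\end{document}
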